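# Proportional rankings: the price of committee monotonicity is logarithmic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proportional committees can be computed efficiently when the number of seats is known in advance. We determine how much proportionality is lost when one ranking must serve every committee size. A cohesive group entitled to $\ell$ seats can be guaranteed $\ell-O(\log\ell)$ representatives on average, by a simple sequential rule, and the logarithmic loss is unavoidable. The best previous guarantee was $(\ell-1)/2$. We also show that EJR+ and the core are each incompatible with committee monotonicity. Our methods settle two further open questions: no online rule for sequential decisions satisfies Weak EJR, and sequential PAV has linear proportionality degree uniformly in the committee size.

## 1. Introduction

### Definitions

There are $n$ voters and $m$ candidates. Voter $i$ approves a set $A_i$ and has utility $u_i(W)=|A_i\cap W|$. The supporters of candidate $c$ form the set $N_c$. Given a committee size $k$ and a positive integer $\ell$, a group $S$ is *$\ell$-large* if $|S|\ge \ell n/k$. It is *$\ell$-cohesive* if its members also approve $\ell$ common candidates. A committee $W$ of size $k$

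- satisfies **EJR** [1] if every $\ell$-cohesive group has a member with utility at least $\ell$;
- satisfies **EJR+** [7] if, for every $c\notin W$, every $\ell$-large group $S\subseteq N_c$ has a member with utility at least $\ell$;
- is in the **core** [1] if no nonempty group $S$ has a set of at most $|S|k/n$ candidates that all its members strictly prefer to $W$.

A rule has **proportionality degree** $f$ if, for every profile and every $k$, every $\ell$-cohesive group has average utility at least $f(\ell)$ [10, 13]. A rule is **committee monotone** if its committees are nested: $W_1\subset W_2\subset\cdots$. Such a rule produces a ranking whose prefixes are its committees.

### Previous results

Sánchez-Fernández, Elkind and Lackner [11] computed EJR committees in $O(nmk)$ operations. Their rules elect one candidate at a time but use the quota $n/k$ from the first step. For known $k$ much more is now possible. The optimal proportionality degree is $\ell-1$ [2]. Becker, Greger and Peters [4] recently attained this degree, EJR+ and the core simultaneously, in polynomial time.

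Much less is known about rankings, whose study was begun in [14].

- The best known degree of a committee monotone rule is $(\ell-1)/2$, for sequential Phragmén. The factor $1/2$ is tight for that rule [13].
- For sequential PAV, linear programming gives about $0.7\ell-1$ when $k\le200$ [13]. The case of general $k$ was open [9].
- Whether EJR is compatible with committee monotonicity is a major open problem [8, 10]. It is compatible when candidates have unlimited copies [6]. Incompatibilities are known for related axioms on ranked ballots [3]. I know of none for EJR+ or the core on approval ballots.
- Whether an online rule for sequential decisions can satisfy Weak EJR was left open by Chandak, Goel and Peters [8]; see also [5].

### New results

For a positive increasing sequence $h=(h_0,h_1,\dots)$, let $\mathrm{Seq}(h)$ be the sequential Thiele rule that starts with $W=\emptyset$ and repeatedly adds an unelected candidate $c$ of maximum *score*
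$$\sum_{i\in N_c}\frac1{h_{u_i(W)}}.$$
Ties are broken by any fixed order, so the rule is committee monotone. Sequential PAV is the case $h_r=r+1$. Write $H_r=1+\frac12+\dots+\frac1r$.

**Theorem 1.** *The optimal proportionality degree of committee monotone rules is $\ell-\Theta(\log\ell)$, in the following sense.*

*(a) Let $K=10^4$ and $h_r=r+KH_{r+1}$. For every prefix $W_k$ of $\mathrm{Seq}(h)$ and every $c\notin W_k$, every $\ell$-large group $S\subseteq N_c$ has average utility at least $\ell-K(1+\ln\ell)$.*

*(b) For every integer $G\ge1$ there is a profile in which every ranking has a prefix giving some $\ell$-cohesive group, with $\ell\le 2^{600G}$, average utility less than $\ell-G+1$.*

Part (a) gives a proportionality degree because an $\ell$-cohesive group either has an unelected common candidate or has $\ell$ common winners. It also gives EJR and EJR+ up to an additive $O(\log\ell)$. The rule takes $O(nmk)$ arithmetic operations on rationals of polynomial length.

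By (b), if a committee monotone rule has degree $\ell-g(\ell)$ with $g$ nonnegative and nondecreasing, then $g(\ell)\ge\frac1{600}\log_2\ell-2$. The proof of (b) also applies when candidates have unlimited copies.

The constant $K$ is large and has not been optimized. The same method gives useful bounds for small $\ell$.

**Theorem 2.** *For $g\ge1$, the rule $\mathrm{Seq}(h)$ with $h_r=r+g$ has proportionality degree $\ell/\gamma_g-g$, where*
$$\gamma_g=(g+1)\ln\Big(1+\frac1g\Big)+\frac{(g+1)\ln(g+1)}{g^2}.$$
*In particular, sequential PAV has degree $\ell/(4\ln2)-1$ for all committee sizes.*

Taking $g=4$ gives degree $\ell/1.62-4$, which exceeds $(\ell-1)/2$ for every $\ell\ge30$.

**Theorem 3.** *There are a profile and sizes $k_1<k_2$ such that no EJR+ committee of size $k_1$ is contained in an EJR+ committee of size $k_2$. Hence no committee monotone rule satisfies EJR+.*

**Theorem 4.** *In sequential decision making (defined in Section 6), no online rule satisfies Weak EJR. For $\ell$-large groups that agree in every round, the optimal online guarantee of average utility is $\ell-\Theta(\log\ell)$, in the sense of Theorem 1.*

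Call a size-$k$ committee $W$ *$e$-blocked* if some nonempty group $S$ has a set $T$ with $|T|\le|S|k/n$ and $u_i(T)\ge u_i(W)+e$ for all $i\in S$. The core consists of the committees that are not $1$-blocked.

**Theorem 5.** *For every integer $e\ge1$ there is a profile with 22 voters in which, of any two nested committees of sizes $1320e$ and $2640e$, at least one is $e$-blocked. Hence no committee monotone rule satisfies the core, even up to an additive $o(k)$.*

The compatibility of *exact* EJR with committee monotonicity is not settled here.

## 2. A window inequality for sequential rules

In this section, $h_0>0$ and $h_r-h_{r-1}\ge1$ for all $r\geq1$. Let $c_j$ be the $j$-th candidate chosen by $\mathrm{Seq}(h)$, and let $\lambda_j$ be its score when chosen. Scores never increase, so $\lambda_1\ge\lambda_2\ge\cdots$.

We aim for a bound $\lambda_k\le\gamma n/k$. Given such a bound, any $S\subseteq N_c$ with $c\notin W_k$ satisfies $\sum_{i\in S}1/h_{u_i(W_k)}\le\gamma n/k$. If $S$ is $\ell$-large, the arithmetic–harmonic mean inequality, used as in [2], gives
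$$\frac1{|S|}\sum_{i\in S}h_{u_i(W_k)}\ge\frac{\ell}{\gamma}.\tag{1}$$

Fix $k$. We may assume $\lambda_k>0$. Fix $\lambda\in(0,\lambda_k)$ and give step $j\le k$ the *time* $v_j=\lambda/\lambda_j$, so that
$$0<v_1\le\dots\le v_k<1.$$
Let $u_i(a)$ count the steps $j\le k$ with $v_j\le a$ and $c_j\in A_i$. For a window $0<a<b\le1$, define
$$B_i(a,b)=\sum_{r=u_i(a)}^{u_i(b)-1}\Big(\frac b{h_r}-\frac a{h_{u_i(a)}}\Big),\qquad F_v(a,b)=\frac{b-v}{v}\,\mathbf 1[a<v\le b],$$
$$\Phi(a,b)=\int_0^1F_v(a,b)\,dv=b\ln\frac ba-(b-a).$$

**Lemma 6.** *For every window, $\lambda\sum_{j\le k}F_{v_j}(a,b)\le\sum_iB_i(a,b)$.*

*Proof.* Let $J=\{j\le k:a<v_j\le b\}$. If $J$ is empty, both sides vanish. Otherwise let $j_0=\min J$. Just before step $j_0$, the utilities are $u_i(a)$ and every $c_j$ with $j\in J$ is available. Hence
$$\sum_{i\in N_{c_j}}\frac1{h_{u_i(a)}}\le\lambda_{j_0}\le\frac\lambda a\qquad(j\in J).$$
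Grouping the terms of $\sum_iB_i$ by step gives
$$\sum_iB_i(a,b)=\sum_{j\in J}\Big(b\lambda_j-a\sum_{i\in N_{c_j}}\frac1{h_{u_i(a)}}\Big)\ge\lambda\sum_{j\in J}\Big(\frac b{v_j}-1\Big).\qquad\square$$

Now fix one voter and drop her index. Put $u=u(a)$ and
$$f(z)=\frac bz-\frac a{h_u}.$$
This function decreases and vanishes at $Z=bh_u/a$, and $\int_{h_u}^Zf=\Phi(a,b)$. Write $x_+=\max(x,0)$. Comparing a sum with this integral gives
$$\sum_{r>u}(h_r-h_{r-1})\,f(h_r)_+\le\Phi(a,b).\tag{2}$$
We have $B(a,b)=\sum_{r=u}^{u(b)-1}f(h_r)$, and the increments of $h$ are at least $1$. Separating positive and negative terms therefore gives
$$B(a,b)-\Phi(a,b)\le\frac{b-a}{h_u}-\sum_{r=u}^{u(b)-1}\big(-f(h_r)\big)_+.\tag{3}$$

### Proof of Theorem 2

Let $\theta=g/(g+1)$ and $\lambda=\theta\lambda_k$, so all $v_j\le\theta$. Apply Lemma 6 with $b=1$ and integrate over $a\in(0,\theta)$ with weight $(1-a)^{-2}$.

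Since $\int_0^v(1-a)^{-2}da=v/(1-v)$, each $F_{v_j}$ integrates to $1$. By (3), $B_i(a,1)\le\Phi(a,1)+(1-a)/g$. An antiderivative of $\Phi(a,1)/(1-a)^2$ is $a\ln(1/a)/(1-a)$. Thus
$$\theta\lambda_kk\le n\Big(\frac{\theta\ln(1/\theta)}{1-\theta}+\frac1g\ln\frac1{1-\theta}\Big).$$
This says that $\lambda_k\le\gamma_gn/k$, and (1) completes the proof. $\square$

## 3. Proof of Theorem 1(a)

Let $h_r=r+KH_{r+1}$ with $K=10^4$. Then
$$h_0=K,\qquad h_r-h_{r-1}=1+\frac K{r+1},\qquad h_{2r+1}\le2h_r.\tag{4}$$
The last inequality follows from $H_{2r+2}\le H_{r+1}+\ln2$ and $1+K\ln2\le K$.

**Proposition 7.** *For every $k$, $\lambda_k\le n/k$.*

This implies Theorem 1(a). Let $\bar u$ be the average utility of $S$. By (1), the bound $H_{r+1}\le1+\ln(r+1)$ and concavity,
$$\ell\le\bar u+K\big(1+\ln(\bar u+1)\big).$$
So either $\bar u>\ell-1$ or $\bar u\ge\ell-K(1+\ln\ell)$.

To prove the proposition, we average Lemma 6 over windows of all lengths so that each seat is counted exactly once. This was suggested by last-iterate analyses of the subgradient method [12]. Each voter has a logarithmic excess from windows that start late. The harmonic term in $h$ provides a larger saving from windows that start early.

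### The averaging

For $t\in(0,1)$, let $p(t)=\frac12t^{-3/2}$ and $q(t)=4t^{-3}-3t^{-5/2}$. Both are positive. For a function $F$ on windows, set
$$I[F]=\int_0^1\Big(p(t)F(1-t,1)+q(t)\int_{1-t}^1F(1-t,b)\,db\Big)dt.$$
For $v\in(0,1)$ and $x=1-v$,
$$v\,I[F_v]=x\int_x^1p+\frac{x^2}2\int_x^1q=(\sqrt x-x)+(1-\sqrt x)=v.$$
Hence $I[F_v]=1$, and $I[\Phi]=1$ by Tonelli's theorem. Each $B_i$ is bounded and vanishes when $a\ge v_k$, so it is integrable. Lemma 6 gives
$$\lambda k\le\sum_iI[B_i].$$
Since $\lambda<\lambda_k$ is arbitrary, it suffices to prove $I[B_i]\le1$ for every voter.

Fix a voter and let $U=u(1)$. If $U=0$, then $B=0$. Otherwise put $h^*=h_{U-1}\ge K$ and $E=B-\Phi$. From now on $a=1-t$ and $u=u(a)$. Define
$$R(t)=p(t)E(a,1)+q(t)\int_a^1E(a,b)\,db.$$
We must show that $\int_0^1R\le0$. By (3),
$$q(t)\int_a^1E(a,b)\,db\le\frac{4-3\sqrt t}{2t\,h_u}.\tag{5}$$
Applying (3) to $E(a,1)$ as well gives
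$$R(t)\le\frac1{t\,h_u}\Big(2-\frac{\nu}{2\sqrt t}\Big),\qquad\text{where }\ \nu=\sum_{r=u}^{U-1}\Big(a-\frac{h_u}{h_r}\Big)_+.\tag{6}$$
In particular, $R(t)\le0$ whenever $\nu\ge4\sqrt t$.

### Late windows: $a\ge1/4$

We divide the values $t\le3/4$ into five cases.

1. *$u=U$.* Then $B(a,b)=0$ for every $b$, so $R(t)\le0$.

2. *$u=U-1$.* Let $1-x$ be the time of the voter's last approved winner, so $t>x$. For $b<1-x$ we have $E(a,b)\le0$. For the other $b$, (3) gives $E(a,b)\le t/h^*$. Hence
$$R(t)\le\frac{\frac12t^{-1/2}+4x\,t^{-2}}{h^*}.$$
These values of $t$ contribute at most $5/h^*$ to the integral.

3. *$u\le U-2$ and $\sqrt t\le1/(5h^*)$.* The term $r=u+1$ of $\nu$ is at least
$$\frac{h_{u+1}-h_u}{h_{u+1}}-t\ge\frac1{h^*}-t\ge4\sqrt t.$$
So $R(t)\le0$.

4. *$u\le U-2$ and $h^*>7h_u$.* If $h_r\ge6h_u\ge6K$, then $r\ge K$ or $H_{r+1}\ge5$. Either way $r+1>54$, so $h_r-h_{r-1}\le1+K/54\le h_u/50$. Thus at least 50 indices $r\le U-1$ have $h_r\ge6h_u$. Each contributes at least $\frac14-\frac16=\frac1{12}$ to $\nu$. So $\nu>4$ and $R(t)\le0$.

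5. *All other $t$.* Here $t>(5h^*)^{-2}$ and $h_u\ge h^*/7$, so (6) gives $R(t)\le14/(th^*)$.

Adding the contributions,
$$\int_0^{3/4}R(t)\,dt\le\frac{5+28\ln(5h^*)}{h^*}.\tag{7}$$

### Early windows: $a<1/4$

Here $p(t)\ge\frac12$, and the right side of (5) is at most $1/h_u$. We bound $E(a,1)$ in two ways, using $f(z)=1/z-a/h_u$ and $Z=h_u/a$.

First, (2) and (4) give
$$E(a,1)\le\frac1{h_u}-\sum_{r>u}\frac K{r+1}f(h_r)_+.$$
For each of the $u+1$ indices $u<r\le2u+1$, we have $f(h_r)\ge1/(4h_u)$ and $r+1\le2(u+1)$. So $E(a,1)\le(1-K/8)/h_u$, and therefore $R(t)\le-600/h_u$. If $h_u\le4ah^*$, it follows that
$$R(t)\le-\frac{150}{ah^*}.$$

Second, suppose $h_u>4ah^*$. Then $Z/4$ exceeds both $h^*$ and $h_u$. Every $h_r$ occurring in $B(a,1)$ is below $Z/4$, so $B(a,1)\le f(h_u)+\int_{h_u}^{Z/4}f$. Hence
$$E(a,1)\le\frac1{h_u}-\int_{Z/4}^Zf=\frac1{h_u}-\Big(\ln4-\frac34\Big).$$
Since $h_u\ge10^4$ and $\ln4-\frac34>0.63$, we get $R(t)\le-0.3$.

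In both cases $R(t)\le-\min\{0.3,\,150/(ah^*)\}$. The two expressions are equal at $a=500/h^*<1/4$, so
$$\int_{3/4}^1R(t)\,dt\le-\frac{150}{h^*}\Big(1+\ln\frac{h^*}{2000}\Big).\tag{8}$$

### Conclusion

At $h^*=10^4$ we have $150(1+\ln5)>390$ and $5+28\ln(5\cdot10^4)<310$. The coefficient of $\ln h^*$ is $150$ in (8) and only $28$ in (7). So the sum of (7) and (8) is negative for every $h^*\ge10^4$. This proves Proposition 7 and Theorem 1(a). $\square$

## 4. Proof of Theorem 1(b)

In the following profile, the most popular candidates have independent supports, so electing them makes utilities drift apart. Every prefix must correct the drift using slightly less popular candidates. The corrections cost a constant amount of average utility each time the committee doubles.

**The profile.** Let $D=2^{300G}$, $T=D^2$ and $M=T^2$. The voters are the points $x\in\{-1,1\}^M$, and $\mathbb E$ denotes the average over voters. There are $T$ candidates with each of the following supports:

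- each *half* $\{x:x_j=1\}$, for $j\le M$;
- each *near-half*, meaning any set containing exactly a fraction $\frac12(1-\frac1D)$ of the voters.

Suppose that some ranking gives every $\ell$-cohesive group average utility at least $\ell-G+1$, in every prefix of length $k\le T$. All these $\ell$ are at most $T=2^{600G}$. Let $u^k(x)$ be the utility of voter $x$ from the prefix of length $k$.

**Utilities stay close together.** Consider the seminorm $\|\varphi\|=\min_{\alpha\in\mathbb R}\mathbb E|\varphi-\alpha|$. The minimum is attained at a median. So $\|\varphi\|$ equals $\mathbb E\varphi$ minus the average of the $n/2$ smallest values of $\varphi$.

By assumption, every near-half has average utility at least $\frac k2(1-\frac1D)-G$. The same bound therefore holds for the $n/2$ poorest voters. Since $\mathbb Eu^k\le k/2$,
$$\|u^k\|\le\frac k{2D}+G.\tag{9}$$

**Halves drive utilities apart.** Take $y\ge1$ halves, with the $j$-th half occurring $y_j$ times. Together they give utility $(y+X)/2$, where $X=\sum_jy_jx_j$. The variable $X$ is symmetric, with $\mathbb EX^2\ge y$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. By Hölder's inequality,
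$$\Big\|\frac{y+X}2\Big\|=\frac{\mathbb E|X|}2\ge\frac{(\mathbb EX^2)^{3/2}}{2(\mathbb EX^4)^{1/2}}\ge\sqrt{\frac y{12}}.\tag{10}$$

**Counting corrections.** Let $s$ be a power of two with $G\le s\le D/1024$. By (9), $\|u^k\|\le2s$ for all $k\le2sD$. Split the positions in $(sD,2sD]$ into $D/(1024s)$ blocks of length $1024s^2$.

Suppose a block contains $y$ halves and $z$ near-halves. The indicator of a near-half has seminorm at most $1/2$. So (10) and the triangle inequality give
$$\sqrt{y/12}\le4s+z/2.$$
If $z<8s$, then $y<768s^2$ and $y+z<1024s^2$, which is impossible. Thus every block has at least $8s$ near-halves, and $(sD,2sD]$ has at least $D/128$.

There are $300G-9-\lceil\log_2G\rceil\ge290G$ choices of $s$. Their intervals are disjoint and lie in $[1,T]$. Each near-half adds $1/(2D)$ less to the mean utility than a half does. Therefore
$$\mathbb Eu^T\le\frac T2-\frac{290G}{256}<\frac T2-G.$$

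**An underrepresented half.** The coordinate functions are orthonormal, so Bessel's inequality gives $\sum_j(\mathbb E[u^Tx_j])^2\le T^2=M$. Some $j$ therefore has $\mathbb E[u^Tx_j]\le1$. The average utility of the half $\{x_j=1\}$ is then
$$\mathbb Eu^T+\mathbb E[u^Tx_j]<T/2-G+1.$$
This half is $(T/2)$-cohesive at size $T$, a contradiction. $\square$

## 5. Proof of Theorem 3

We construct a profile with two special candidates. Both are forced at size $k_1$, but there is room for only one at size $k_2$.

**The profile.** Let
$$t=10^5,\qquad q=6t-1,\qquad b=q^{q-3},\qquad s=(q+1)b.$$
The voters consist of the grid $X=\{1,\dots,q\}^{q-1}$, which has $q^2b$ points, and further disjoint blocks $L_1,\dots,L_{q-1}$ of $b$ voters each. Thus
$$n=(q^2+q-1)b<qs.$$
Let $D=\binom{|X|-1}{s-1}$. There are three kinds of candidates.

- For each $s$-element subset of $X$, there is one *flexible* candidate with that support.
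- For each $j\le q-1$ and $a\le q$, there are $D-1$ *slice* candidates with support $\{x\in X:x_j=a\}\cup L_j$. We call $j$ their *direction*.
- There are two *small* candidates. One is supported by the first $3t-1$ blocks and the other by the remaining $3t-1$ blocks.

Flexible and slice candidates have exactly $s$ supporters. Call them *large*, and let $M$ be their number.

A grid voter approves $D+(q-1)(D-1)$ candidates, and a block voter approves $q(D-1)+1$. So every voter approves exactly
$$\Lambda=q(D-1)+1$$
candidates. Put $k_1=3q$ and $k_2=M+1$. Then $k_1<\Lambda<k_2$.

**At size $k_2$, only one small candidate can be elected.** Counting approvals gives
$$n\Lambda=Ms+(q-1)b\le k_2s.$$
So the support of every large candidate is $\Lambda$-large. If a large candidate is unelected, all its supporters have utility at most $\Lambda-1$, which violates EJR+. Hence an EJR+ committee contains all $M$ large candidates, leaving one seat.

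**At size $k_1$, both small candidates must be elected.** Suppose an EJR+ committee $W$ of size $3q$ omits a small candidate.

By EJR+ with $\ell=1$, fewer than $n/(3q)<2tb$ of that candidate's supporters have utility zero. So at least $t$ of its $3t-1$ blocks approve an elected slice. Thus $W$ contains slices in $t$ distinct directions.

A uniformly random grid voter approves these $t$ slices independently, each with probability $1/q$. The fraction $\pi$ of grid voters with utility at least $4$ therefore satisfies
$$\pi\ge\binom t4q^{-4}\Big(1-\frac1q\Big)^{t-4}\ge\frac{(1-3/t)^4}{24\cdot6^4}\cdot\frac56>\frac1{40000}.$$

On the other hand, at most $s$ grid voters have utility below $3$. Otherwise at least $s+1>k_1$ flexible candidates would be supported entirely by such voters, and one of them would be unelected. Since $s>3n/k_1$, this would violate EJR+ with $\ell=3$.

The grid's total utility is thus at least $3(|X|-s)+\pi|X|$. It is at most $k_1s=3|X|+3qb$. Hence
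$$\pi\le\frac{3s+3qb}{q^2b}=\frac{6q+3}{q^2}<\frac1{40000},$$
a contradiction. $\square$

## 6. Proof of Theorem 4

In the model of [8], a fixed set of voters approves alternatives in each of $k$ rounds, and one alternative is chosen per round. A voter's utility is the number of decisions she approves. An *online* rule knows neither the future rounds nor $k$. A group *agrees* in a round if its members approve a common alternative. *Weak EJR* requires that every $\ell$-large group that agrees in all rounds has a member with utility at least $\ell$.

**Impossibility.** Use the profile of Section 5, and in each round offer all candidates not yet chosen. If $c$ is unchosen after $k$ rounds, every subgroup of $N_c$ has agreed in all of them. So Weak EJR forces the first $k$ decisions to form an EJR+ committee. An online rule must achieve this for both $k_1$ and $k_2$ in the same run, contradicting Theorem 3.

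If ballots must be nonempty, offer a private alternative to any voter whose $\Lambda$ candidates have all been chosen. This cannot happen in the first $k_1$ rounds, so both small candidates are still chosen. After $k_2$ rounds some large candidate is therefore unchosen. Its supporters never received private alternatives, and they violate Weak EJR at level $\Lambda$.

**Logarithmic loss is necessary.** Offer all halves and near-halves of Section 4 in every round. The proof there applies unchanged.

**Logarithmic loss suffices.** Keep a counter $u_i$ for each voter, initially zero, and take $h$ as in Theorem 1(a). In each round, among the groups that have agreed in every round up to and including this one, select a group $S$ maximizing $\sum_{i\in S}1/h_{u_i}$. Choose a common alternative of $S$ and increment only the counters of its members. If no such group exists, choose arbitrarily. True utilities are at least the counters.

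The proofs of Lemma 6 and Proposition 7 use only two properties of the selection process: each chosen support has maximum score among those available, and it was available at all earlier steps. Both hold here. So any group that agrees in all $k$ rounds ends with score at most $n/k$. Inequality (1) and the deduction after Proposition 7 give average utility at least $\ell-K(1+\ln\ell)$. We make no claim about the running time of this online rule. $\square$

## 7. Proof of Theorem 5

Let $t=60e$. The voters form a set $X$ of size 15 and a set $Y$ of size 7. There are $15t$ *common* candidates with support $X$. Every pair of voters that meets $Y$ is the support of $44t$ candidates. Call these candidates *inner* if the pair lies in $Y$, and *mixed* otherwise.

Suppose that $W\subset W'$ have sizes $22t$ and $44t$, and that neither is $e$-blocked.

**The smaller committee has many inner candidates.** Let $W$ contain $15t-\Delta$ common, $y$ mixed and $z$ inner candidates, so $y+z=7t+\Delta$. Any $j$ voters who all approve the same $jt$ candidates must include one with utility above $jt-e$.

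Apply this to the poorest voter of $Y$ and to the poorest pair in $Y$. Summing utilities over $Y$ gives
$$y+2z\ge13t-7e.$$
Apply it to the $j$ poorest voters of $X$, for $j=12,\dots,15$. Summing over the four richest voters of $X$ gives
$$y\ge4\Delta-6t-4e.$$
Also $y=2(y+z)-(y+2z)\le t+2\Delta+7e$. Hence $\Delta\le3.5t+5.5e$, and
$$z=(y+2z)-(y+z)\ge6t-\Delta-7e\ge2t+17e.$$

**The larger committee is blocked.** Now let $y$ and $z$ count the mixed and inner candidates in $W'$. Then $z\ge2t+17e$ and $y+z\ge29t$. A richest voter $v\in Y$ has utility
$$u_v\ge(y+2z)/7\ge31t/7\ge4t+21e.$$

The other 21 voters can afford $42t$ candidates. Let them propose the common candidates of $W'$, together with $y+15e$ mixed and $z-2t-15e$ inner candidates, whose supports we now choose.

Assign the $X$-places of the mixed candidates so that every voter in $X$ gains $e$. The proposal has $y+2z-4t-15e$ places for voters of $Y$. The six voters in $Y\setminus\{v\}$ need $y+2z-u_v+6e$ places to gain $e$ each, so there are enough.

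It remains to avoid giving both places of an inner candidate to one voter. Let $P=y+z-2t$ be the number of mixed and inner candidates proposed. Since no singleton $e$-blocks $W'$, each voter of $Y$ has utility above $2t-e$. So for $i\in Y\setminus\{v\}$,
$$2u_i+5(2t-e)\le y+2z\le2(y+z),$$
which gives $u_i+e\le P$.

List the first places of the inner candidates, then the $Y$-places of the mixed candidates, then the second places of the inner candidates in the same order. The two places of an inner candidate are exactly $P$ apart. Give the six voters disjoint consecutive runs of lengths $u_i+e$, and complete the remaining pairs arbitrarily. Enough copies of each pair exist. All 21 voters gain at least $e$, so $W'$ is $e$-blocked, a contradiction. $\square$

## 8. What remains open

Committee monotonicity is compatible with EJR up to an additive $O(\log\ell)$, and incompatible with its strengthenings EJR+ and the core. Exact EJR remains open. The proof of Theorem 3 does not extend to it, because the groups used at size $k_2$ are $\Lambda$-large but not $\Lambda$-cohesive. By Theorem 4, a positive answer cannot come from an online Weak EJR rule, the route identified in [8].

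## References

1. H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman, T. Walsh. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48, 2017.
2. H. Aziz, E. Elkind, S. Huang, M. Lackner, L. Sánchez-Fernández, P. Skowron. On the complexity of extended and proportional justified representation. AAAI 2018.
3. H. Aziz, P. Lederer, D. Peters, J. Peters, A. Ritossa. Committee monotonicity and proportional representation for ranked preferences. COMSOC 2025.
4. P. Becker, M. Greger, D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
5. A. Borodin, T. Lueger. Online temporal voting: strategyproofness, proportionality and asymptotic analysis. arXiv:2603.26504, 2026.
6. M. Brill, P. Gölz, D. Peters, U. Schmidt-Kraepelin, K. Wilker. Approval-based apportionment. *Mathematical Programming* 203, 2024.
7. M. Brill, J. Peters. Robust and verifiable proportionality axioms for multiwinner voting. EC 2023.
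8. N. Chandak, S. Goel, D. Peters. Proportional aggregation of preferences for sequential decision making. AAAI 2024. We use the terminology of arXiv:2306.14858v2.
9. S. Kraiczy, E. Elkind. A lower bound for local search proportional approval voting. arXiv:2408.02300, 2024.
10. M. Lackner, P. Skowron. *Multi-Winner Voting with Approval Preferences*. Springer, 2023.
11. L. Sánchez-Fernández, E. Elkind, M. Lackner. Committees providing EJR can be computed efficiently. arXiv, 2017.
12. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. ICML 2013.
13. P. Skowron. Proportionality degree of multiwinner rules. EC 2021; arXiv:1810.08799.
14. P. Skowron, M. Lackner, M. Brill, D. Peters, E. Elkind. Proportional rankings. IJCAI 2017.
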